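# THE IRREDUCIBLE REPRESENTATIONS OF THE DEFORMED VIRASORO ALGEBRA AT ROOTS OF UNITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We classify all irreducible smooth representations of the deformed Virasoro algebra $\mathrm{Vir}_{p,q}$ when $q$ is a primitive $N$-th root of unity and $p$ is not a root of unity. No grading or highest weight is assumed. A central character is a second order difference equation on the formal punctured disc, and we determine the whole category of modules attached to each such equation. If the equation is not resonant, the category is semisimple with $N$ simple objects. If it is resonant, the category is equivalent to that of a reduced quantum group of $\mathfrak{sl}_2$, which is a small quantum group precisely when no logarithm occurs in the solutions. We deduce all irreducible highest weight characters and all singular vectors. We also show, without assumptions on roots of unity, that the known one dimensional modules are the only finite dimensional irreducible smooth ones.

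## 1. Introduction

The deformed Virasoro algebra $\mathrm{Vir}_{p,q}$ of [9,20] is tied to Macdonald polynomials [20], to the RSOS models [15,16] and to instanton moduli spaces [18]. For generic parameters its highest weight modules behave much like those of the Virasoro algebra.

Roots of unity are different. Bouwknegt and Pilch [3] proved the Kac determinant formula and found that, for $q$ a primitive $N$-th root of unity, every Verma module contains an infinite series of singular vectors. For generic highest weight the quotient by these vectors is irreducible, and its character is that of Gentile statistics [11]. They also computed the center in the limit $t=q/p\to\infty$. They left open what happens at the special highest weights, and asked whether there are further finite dimensional irreducible representations, such as cyclic ones. The later work on roots of unity that we know of [12,13] concerns limits in which other algebras appear.

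For quantum groups, De Concini, Kac and Procesi [5,6] organize all representations at a root of unity by their central characters (see [19] for finite $q$-$\mathcal W$-algebras). In this paper we carry out that program for $\mathrm{Vir}_{p,q}$. We allow all *smooth* modules, i.e., those in which every vector is killed by $T_n$ for large $n$. This is the condition which turns the defining relations into finite sums.

Let $q$ be a primitive $N$-th root of unity and let $p$ not be a root of unity. A central character is a Laurent series $\chi(w)$, which we read as the difference equation
$$y(p^Nw)+y(p^{-N}w)=\chi(w)\,y(w).\tag{1.1}$$
Our main result, Theorem 3.4, describes the category of all modules with central character $\chi$ in terms of the formal solutions of (1.1). At resonance it is the module category of $U_{\sqrt q}(\mathfrak{sl}_2)$ with $E^N=0$, $K^N=\pm1$, and $F^N$ equal to the coefficient of the logarithm. Theorem 3.5 then lists all irreducible modules. The analogues of cyclic representations exist in abundance, but they are infinite dimensional. Theorem 2.2 answers the question of [3] in the negative for smooth modules.

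The idea of fibering a category over a space of opers is due to Frenkel and Gaitsgory [8], for affine Lie algebras at the critical level. Restricted Verma modules in that setting were studied in [1], and smooth modules of the undeformed Virasoro algebra in [17]. We also use the Jantzen form [14] and the reciprocity argument of [2]. The facts about Verma modules that we quote are collected in Theorem 2.5.

Section 2 treats smooth modules for general parameters. Section 3 introduces central characters and states the classification, which is proved in Section 4. Section 5 describes what remains open.

## 2. The deformed Virasoro algebra $\mathrm{Vir}_{p,q}$

### 2.1. Definition

Let $p,q\in\mathbb C^\times$ and $t=q/p$. We always assume that $p,q,t\neq1$ and that $p$ is not a root of $-1$. Put
$$f(x)=\exp\sum_{n\ge1}\frac{(1-q^n)(1-t^{-n})}{1+p^n}\frac{x^n}{n},\qquad \zeta=-\frac{(1-q)(1-t^{-1})}{1-p}.\tag{2.1}$$
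Then
$$f(x)f(px)=\gamma(x):=\frac{(1-qx)(1-px/q)}{(1-x)(1-px)}.\tag{2.2}$$
A *module* is a vector space $V$ with a series of operators $T(z)=\sum_{n\in\mathbb Z}T_nz^{-n}$ such that $T(z)v\in V((z))$ for all $v\in V$, and
$$f\Big(\frac{z_2}{z_1}\Big)T(z_1)T(z_2)-f\Big(\frac{z_1}{z_2}\Big)T(z_2)T(z_1)=\zeta\Big(\delta\Big(\frac{pz_2}{z_1}\Big)-\delta\Big(\frac{z_2}{pz_1}\Big)\Big),\tag{2.3}$$
where $\delta(x)=\sum_{n\in\mathbb Z}x^n$. Thus all our modules are smooth.

A vector is *singular* if it is killed by all $T_n$ with $n>0$. In a graded module $T_n$ has degree $-n$. If $V$ is graded, bounded below and has finite dimensional components, its graded dual $V^*$ is a module, with $T_n$ acting as the transpose of $T_{-n}$.

### 2.2. Modules

Let $\Delta(z_1,z_2)=(z_1-pz_2)(z_2-pz_1)$ and
$$R_k(z_1,\dots,z_k)=\prod_{i<j}\Delta(z_i,z_j)f(z_j/z_i)\;T(z_1)\cdots T(z_k).$$
Part (iii) of the next lemma is a wheel condition of the kind familiar from shuffle algebras [7].

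**Lemma 2.1.** *Let $V$ be a module and $v\in V$.*

(i) *$R_kv$ is symmetric and lies in $V[[z_1,\dots,z_k]][z_1^{-1},\dots,z_k^{-1}]$.*

(ii) *$R_2(z,pz)=\zeta p(1-p^2)z^2$, a nonzero scalar series.*

(iii) *For $k\geq3$, $R_k$ vanishes when $(z_1,z_2,z_3)$ is $(z,pz,qz)$ or $(z,pz,pz/q)$.*

*Proof:* The polynomial $\Delta$ kills the right hand side of (2.3), so $R_k$ is invariant under adjacent transpositions. The powers of $z_k$ in $R_kv$ are bounded below, hence so are those of each $z_i$.

The two terms on the left of (2.3) are $R_2$ times the two expansions of $1/\Delta$. Comparing the coefficients of $\delta(z_2/pz_1)$ gives (ii).

For (iii), write $R_k$ as $R_2(z_1,z_2)R_{k-2}(z_3,\dots,z_k)$ times
$$\prod_{j\ge3}\Delta(z_1,z_j)\Delta(z_2,z_j)f(z_j/z_1)f(z_j/z_2),$$
and put $z_2=pz_1$. By (2.2) the $j$-th factor becomes a Laurent polynomial divisible by $(z_j-qz_1)(qz_j-pz_1)$. $\square$

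**Theorem 2.2.** *A nonzero finite dimensional module exists only if $q=p^3$ or $q=p^{-2}$. In these cases the only irreducible ones are the one dimensional modules $T(z)=\pm(p^{1/2}+p^{-1/2})$ of* [3, Theorem 2.2].

*Proof:* If $0<\dim V<\infty$, then $T(z)$ is a matrix over $\mathbb C((z))$. By Lemma 2.1(ii), $\det R_2\ne0$, so $T(z)$ is invertible. In the identity
$$\Delta(z_1,z_2)f(z_2/z_1)=R_2(z_1,z_2)\,T(z_2)^{-1}T(z_1)^{-1},$$
the left side is homogeneous, and on the right the powers of both variables are bounded below. Hence $g(x)=(1-px)(1-x/p)f(x)$ is a polynomial. Moreover $g(p^{\pm1})\neq0$, by Lemma 2.1(i),(ii). From (2.2),
$$g(x)g(px)=(1-x/p)(1-p^2x)(1-qx)(1-px/q).$$
So $g$ has degree two, and setting $x=p$ and $x=p^{-2}$ gives $g(p^{\pm2})=0$. As $p^4\ne1$, we get $g=(1-p^2x)(1-p^{-2}x)$, and then $q\in\{p^3,p^{-2}\}$.

Now $\Delta f$ is a symmetric polynomial, so all $T_n$ commute and an irreducible $V$ is one dimensional. Lemma 2.1(ii) becomes $T(z)T(pz)=(1+p)^2/p$. Thus $T(p^2z)=T(z)$. Since $p$ is not a root of $-1$, this implies $T(pz)=T(z)$, and the claim follows. $\square$

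A *word* is a sequence of integers $I=(i_1,\dots,i_k)$. We write $T_I=T_{i_1}\cdots T_{i_k}$, $\ell(I)=k$ and $|I|=\sum i_r$. The word is *ordered* if $i_1\le\dots\le i_k$.

We call $J\ne I$ *later* than $I$ if $|J|=|I|$ and one of the following holds:

- $\ell(J)<\ell(I)$;
- $\ell(J)=\ell(I)$, and each final segment of $J$ has sum at least that of the corresponding segment of $I$.

Replacing a subword by a later one produces a later word.

**Lemma 2.3.** *Let $d\ge0$ and suppose $T_nv=0$ for all $n>d$. Then $T_Iv$ is a finite linear combination of vectors $T_Jv$, where $J$ is ordered, has all letters $\le d$, and is equal to or later than $I$. In particular $T_Iv=0$ if $|I|>d\,\ell(I)$.*

*Proof:* We use induction on $\ell(I)$. For $m>n$, the relation (2.3) expresses $T_mT_n$ through the $T_{m-l}T_{n+l}$ with $l\geq1$, and a constant if $m+n=0$. So a word which is not ordered can be replaced by later ones.

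By induction, $T_Jv\neq0$ requires each proper final segment of $J$ of length $j$ to have sum at most $jd$. Only finitely many words of length $\ell(I)$ which are later than $I$ have this property. Hence the process stops. $\square$

There is thus a universal module $U_d$ generated by such a vector $v$. To construct it, take the span of all words, discard those with a final segment $J$ satisfying $|J|>d\,\ell(J)$, and impose (2.3). It is graded by $-|I|$ and filtered by length. The vector $T_dv$ is again killed by all $T_n$ with $n>d$, so $\mathbb C[T_d]$ acts on $U_d$ from the right.

### 2.3. Fock modules and Verma modules

Let $\mathcal F=\mathbb C[\alpha_{-1},\alpha_{-2},\dots]$, with vacuum $|0\rangle=1$, and for $n>0$ put
$$\alpha_n=n\frac{(1-q^n)(1-t^{-n})}{1+p^n}\frac{\partial}{\partial\alpha_{-n}},$$
$$\Lambda(z)=\sum_n\Lambda_nz^{-n}=\exp\Big(\sum_{n>0}\frac{\alpha_{-n}}nz^n\Big)\exp\Big(-\sum_{n>0}\frac{\alpha_n}nz^{-n}\Big).$$
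For $\theta\in\mathbb C((z))^\times$ set
$$T(z)=\Lambda^+(z)+\Lambda^-(z),\qquad \Lambda^+(z)=\theta(z)\Lambda(z),\qquad\Lambda^-(z)=\theta(z/p)^{-1}:\!\Lambda(z/p)^{-1}\!:.$$
Normal ordering gives
$$\prod_{i<j}f(z_j/z_i)\,T(z_1)\cdots T(z_k)=\sum_{S\subset\{1,\dots,k\}}\ \prod_{i\in S,\,j\notin S}\gamma\Big(\frac{z_j}{pz_i}\Big):\!\prod_{i\in S}\Lambda^+(z_i)\prod_{j\notin S}\Lambda^-(z_j)\!:,\tag{2.4}$$
expanded for $|z_1|\gg\dots\gg|z_k|$. Together with $:\!\Lambda^+(z)\Lambda^-(pz)\!:\,=1$ this yields (2.3), exactly as for constant $\theta$ [3, Theorem 2.3]. We call the resulting module $\mathcal F(\theta)$.

The vectors $\Lambda_{-\lambda_1}\cdots\Lambda_{-\lambda_k}|0\rangle$, with $\lambda$ a partition, form a basis of $\mathcal F$. Indeed, they are unitriangular with respect to the complete symmetric functions [3, Theorem 4.13].

**Lemma 2.4.** *The vectors $T_Jv$, with $J$ ordered and all letters $\le d$, form a basis of $U_d$.*

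*Proof:* Take $\theta=uz^{-d}$ with $u$ an indeterminate. The vacuum is killed by $T_n$ for $n>d$, and $T_d$ multiplies it by $u$ if $d>0$, and by $u+u^{-1}$ if $d=0$. For $J$ ordered with letters $<d$, the term of highest order in $u$ of $T_J|0\rangle$ is $u^{\ell(J)}\Lambda_{j_1-d}\cdots\Lambda_{j_k-d}|0\rangle$. So these vectors are independent over $\mathbb C(u)$. $\square$

Put $h(u)=u+u^{-1}$. The Verma module $M(u)$ is the quotient of $U_0$ in which $T_0v=h(u)v$. We denote its generator by $|u\rangle$ and its symmetric contravariant form by $G$. There is a homomorphism $\imath_u:M(u)\to\mathcal F(u)$. Let $\mathsf p(n)$ be the number of partitions of $n$.

**Theorem 2.5.**

(i) [3, Corollary 2.4 and (3.1)] *The form $G$ is the pullback, under $\imath_{1/u}\times\imath_u$, of a contravariant pairing $\mathcal F(1/u)\times\mathcal F(u)\to\mathbb C$. The monomials $\alpha_{-\lambda}$ are orthogonal for this pairing. Their norms are nonzero multiples of $\prod_i(1-q^{\lambda_i})(1-t^{-\lambda_i})$, independent of $u$.*

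(ii) [3, Corollary 3.4] *At level $n$, the determinant of $\imath_u$ is a nonzero constant times*
$$\prod_{r,s\ge1,\ rs\le n}(u-t^rq^{-s}u^{-1})^{\mathsf p(n-rs)}.$$

(iii) [20] *If $u^2=t^mq^{-s}$ with $m,s\ge1$, then $M(u)$ has a nonzero singular vector at level $ms$ with $T_0$-eigenvalue $h(uq^s)$.*

In [20] the vector in (iii) is obtained, for generic parameters, by applying screening currents to the vacuum of a Fock module with that eigenvalue. Its existence is a closed condition, so (iii) holds for all parameters and over any extension field.

## 3. Central characters at roots of unity

From now on $q$ is a primitive $N$-th root of unity, $N\ge2$, and $p$ is not a root of unity. Then neither is $t$. We put $w=z^N$ and $Q=p^N=t^{-N}$.

### 3.1. The central series

Define
$$\Psi(w)=\sum_n\Psi_nw^{-n}=\frac{R_N(z,qz,\dots,q^{N-1}z)}{\prod_{0\le i<j<N}\Delta(q^iz,q^jz)}.$$
By symmetry this is a series in $z^N$. It is the series of [3, Theorem 4.8], where it is applied to the highest weight vector (see also [10]). We claim no novelty for the next lemma, but we need it for arbitrary modules.

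**Lemma 3.1.**

(i) *The $\Psi_n$ commute with $T(z)$ in every module. On $V^*$, $\Psi_n$ is the transpose of $\Psi_{-n}$.*

(ii) *On $\mathcal F(\theta)$ we have*
$$\Psi(w)=\Theta(w)Y(w)+\Theta(w/Q)^{-1}Y(w/Q)^{-1},\tag{3.1}$$
*where $\Theta(w)=\prod_{i=0}^{N-1}\theta(q^iz)$ and $Y(w)=\exp\sum_{k\ge1}\alpha_{-kN}w^k/k$.*

(iii) *In $U_d$, the vector $T_I\Psi_nT_Jv$ equals $\pm T_IT_n^NT_Jv$ plus a combination of later words applied to $v$.*

*Proof:* (i) Consider $H=R_{N+1}(z',z,qz,\dots,q^{N-1}z)v$. By Lemma 2.1(iii) it vanishes on the $2N$ distinct lines $z'=p^{\pm1}q^iz$. Hence $H=H_0\prod_i\Delta(z',q^iz)$, with the powers of $z$ and $z'$ in $H_0$ bounded below.

By (2.1), $\prod_if(q^ix)=1$. Placing $z'$ first or last in $R_{N+1}$ therefore shows that $T(z')\Psi(w)v$ and $\Psi(w)T(z')v$ both equal $H_0$ divided by the denominator of $\Psi$.

The second claim follows by reversing the product in $R_N$ and inverting the variables.

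(ii) Put $z_i=q^iz$ in (2.4). If $S$ is proper and nonempty, there are $i\in S$ and $j\notin S$ with $z_j=qz_i$, and $\gamma(q/p)=0$. No factor has a pole. The two remaining terms give (3.1), because $\alpha_{kN}=0$ for $k>0$.

(iii) In the graded module associated with the length filtration, (2.3) holds with right hand side zero. There the series $\prod_{i<j}f(z_j/z_i)\,T(z_1)\cdots T(z_N)$ is itself symmetric, and $\Psi$ is its value at $z_i=q^{i-1}z$.

By symmetry, each coefficient equals that of some monomial $\prod z_i^{-l_i}$ with $L=(l_1,\dots,l_N)$ ordered. This coefficient is $T_L$ plus later words. Every ordered $L\ne(n,\dots,n)$ of length $N$ and sum $nN$ is later than $(n,\dots,n)$, and the latter contributes with coefficient $q^{-nN(N-1)/2}=\pm1$. $\square$

Call a word *restricted* if it is ordered and no letter occurs $N$ or more times.

**Proposition 3.2.** *The module $U_d$ is free over $\mathbb C[\Psi_n:n\le d]$, with basis the $T_Jv$ for restricted $J$ with letters $\le d$. Each $T_Iv$ is a combination of vectors $\Psi_{n_1}\cdots\Psi_{n_r}T_Jv$ of this kind, with*
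$$N(n_1+\dots+n_r)+|J|=|I|,\qquad Nr+\ell(J)\le\ell(I).\tag{3.2}$$

*Proof:* In an ordered word, replace as many blocks $T_n^N$ as possible by $\Psi_n$. By Lemmas 2.3 and 3.1, the resulting vector is $\pm$ the original one plus later ordered words. There are finitely many ordered words with letters $\le d$, given sum and bounded length. So this is a triangular change of the basis of Lemma 2.4. $\square$

On $U_d$ we have $\Psi_n=0$ for $n>d$, and $\Psi_dv=\Pi_d(T_d)v$ for a polynomial $\Pi_d$ of degree $N$. By Lemmas 2.3 and 3.1,
$$\Pi_d(h)=\pm h^N\quad(d>0),\qquad \Pi_0(u+u^{-1})=u^N+u^{-N}.$$

Fix $d\geq0$. The *excess* of a word is $e(I)=|I|-d\,\ell(I)$. For a module $V$ put
$$V^{(j)}=\{v\in V: T_Iv=0\text{ whenever }e(I)>j\}.$$
Then $V^{(-1)}=0$ and $T_nV^{(j)}\subset V^{(j+d-n)}$. By Lemma 2.3, $V^{(0)}$ is the common kernel of the $T_n$ with $n>d$.

Let $\mathcal I_j^+$ be the set of restricted words of excess $j$ with all letters $>d$. Let $\mathcal I_j^-$ be the set of restricted words of excess $-j$ with all letters $<d$. Both are counted by
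$$\mathrm{ch}_N(x)=\prod_{n\ge1}(1+x^n+\dots+x^{n(N-1)})=\prod_{N\nmid n}(1-x^n)^{-1}.$$

**Lemma 3.3.** *Suppose that $\Psi_n=0$ on $V$ for all $n>d$. Then $V=\bigcup_jV^{(j)}$, and the map*
$$V^{(j)}/V^{(j-1)}\to(V^{(0)})^{\mathcal I_j^+},\qquad v\mapsto(T_Iv)_I,$$
*is injective. In particular $V^{(0)}\ne0$ if $V\neq0$.*

*Proof:* Let $v$ be killed by $T_n$ for $n>d'$, where $d'\geq d$, and expand $T_Iv$ by Proposition 3.2 for $U_{d'}$. Only terms with all $n_i\le d$ survive, and for those (3.2) gives $e(J)\ge e(I)$. The excess of restricted words with letters $\le d'$ is bounded above. This proves the first claim.

If $v\in V^{(j)}$ and $e(I)=j$, the part of $J$ formed by the letters $>d$ has excess at least $j$. So $T_Jv=0$ whenever $v$ is killed by the words of $\mathcal I_j^+$. $\square$

### 3.2. The classification

An irreducible module has countable dimension, so by Schur's lemma $\Psi(w)$ acts on it by some $\chi(w)=\sum_n\chi_nw^{-n}\in\mathbb C((w))$. Let $\mathcal C_\chi$ be the category of all modules on which $\Psi=\chi$. From now on $d\ge0$ is the order of the pole of $\chi$.

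We call $\chi$ *resonant of order* $m\ge0$ if
$$d=0,\qquad\chi_0=a+a^{-1},\qquad a^2=t^{mN}.$$
A formal solution $y=w^\nu\sum_{k\ge0}y_kw^k$ of (1.1), with $Q^\nu=a$ and $y_0=1$, must satisfy
$$(Q^k-1)(a-a^{-1}Q^{-k})\,y_k=\sum_{j=1}^k\chi_{-j}\,y_{k-j}.\tag{3.3}$$
For $m\ge1$ and $k\geq1$, the coefficient on the left vanishes only at $k=m$. Let $\varphi(\chi)$ be the right hand side for $k=m$. It is a polynomial
$$\varphi(\chi)=\chi_{-m}+(\text{terms in }\chi_{-1},\dots,\chi_{-m+1}),$$
homogeneous of weight $m$ if $\chi_{-j}$ has weight $j$. It is the obstruction to solving (1.1) without a logarithm. For $m=0$ a logarithm always occurs, and we put $\varphi=1$.

Let $\mathbf U$ be the quantum group with generators $E,F,K^{\pm1}$ and relations
$$KE=qEK,\qquad KF=q^{-1}FK,\qquad EF-FE=K-K^{-1}.$$
The elements $E^N,F^N,K^N$ are central. For resonant $\chi$ choose $\varrho$ with $\varrho^2=t^mq^{-1}$, and put
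$$\kappa=\varrho^N/a\in\{\pm1\},\qquad \mathbf U_\kappa=\mathbf U/(E^N,\,K^N-\kappa).$$

**Theorem 3.4.**

(i) *If $\chi$ is not resonant, then $\mathcal C_\chi$ is semisimple and has exactly $N$ simple objects.*

(ii) *If $\chi$ is resonant, then $\mathcal C_\chi$ is equivalent to the category of modules over the $N^3$-dimensional algebra $\mathbf U_\kappa/(F^N-\varphi(\chi))$.*

Let $M_\chi=U_d/\sum_n(\Psi_n-\chi_n)U_d$ and $A_\chi=\mathbb C[h]/(\Pi_d(h)-\chi_d)$, with $h$ acting from the right as $T_d$. By Proposition 3.2, $M_\chi$ is a free $A_\chi$-module with basis $T_Jv$, $J\in\bigcup_j\mathcal I_j^-$. For a root $h$ of $\Pi_d-\chi_d$, let $V_\chi(h)$ be the quotient of $M_\chi$ in which $T_dv=hv$. It has the same basis over $\mathbb C$, and is filtered by $j$.

For resonant $\chi$ with $m\ge1$, the roots are the $N$ distinct numbers $h(u)$ with $u^N=a$. For such $u$ define $s=s(u)$ and $\bar u$ by
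$$u^2=t^mq^{-s},\quad1\le s\le N,\qquad\bar u=uq^s.\tag{3.4}$$
If $s<N$, then $s(\bar u)=N-s$, $\bar{\bar u}=u$ and $h(\bar u)\ne h(u)$.

**Theorem 3.5.** *Every irreducible module is a quotient of some $V_\chi(h)$.*

(i) *$V_\chi(h)$ is irreducible, unless $\chi$ is resonant of order $m\ge1$, $\varphi(\chi)=0$ and $h=h(u)$ with $s(u)<N$.*

(ii) *In that case $V_\chi(h)$ has length two and a unique irreducible quotient. The character of this quotient, with respect to the filtration, is*
$$(1+x^m+\dots+x^{m(s-1)})\prod_{n\ge1,\ n\ne m}(1+x^n+\dots+x^{n(N-1)}).\tag{3.5}$$

(iii) *The only isomorphisms between the irreducible modules attached to different pairs $(\chi,h)$ are $V_\chi(h(u))\cong V_\chi(h(\bar u))$, for $\chi$ resonant of order $m\geq1$ with $\varphi(\chi)\ne0$.*

Put $\mathcal Z=\mathbb C[\Psi_{-1},\Psi_{-2},\dots]$.

**Corollary 3.6.** *Suppose $u^2=t^mq^{-s}$ with $m\ge1$ and $0<s<N$. Then the irreducible quotient $L(u)$ of $M(u)$ has character (3.5). The singular vectors of $M(u)$ form the space $\mathcal Z|u\rangle\oplus\mathcal ZS_u$, with $S_u$ at level $ms$. If neither $u^2$ nor $u^{-2}$ has this form, the character is $\mathrm{ch}_N(x)$ and the singular vectors form $\mathcal Z|u\rangle$.*

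## 4. Proof of the classification

### 4.1. Nondegenerate central characters

For $I\in\mathcal I_j^+$ and $J\in\mathcal I_j^-$, Lemma 2.3 gives $T_IT_Jv=G^{(j)}_{IJ}(T_d)v$ in $U_d$, for a square matrix $G^{(j)}$ of polynomials.

**Proposition 4.1.** *Suppose $\det G^{(j)}(h)\ne0$ for all $j$ and all roots $h$ of $\Pi_d-\chi_d$. Then $V\mapsto V^{(0)}$ is an equivalence from $\mathcal C_\chi$ to the category of $A_\chi$-modules, with inverse $M_\chi\otimes_{A_\chi}-$.*

*Proof:* Consider the maps
$$(V^{(0)})^{\mathcal I_j^-}\longrightarrow V^{(j)}/V^{(j-1)}\longrightarrow(V^{(0)})^{\mathcal I_j^+},$$
where the first sends $(v_J)$ to $\sum T_Jv_J$. The composite is $G^{(j)}(T_d)$, which is invertible. The second map is injective by Lemma 3.3. So both are bijective, and $V=\bigoplus_JT_JV^{(0)}$. This says that $M_\chi\otimes_{A_\chi}V^{(0)}\to V$ is an isomorphism.

If $V=M_\chi\otimes_{A_\chi}W$, then also $V=\bigoplus_JT_JW$ with $W\subset V^{(0)}$. Hence $W=V^{(0)}$. $\square$

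Let $\mathcal F'(\theta)=\mathcal F(\theta)/\sum_{k>0}\alpha_{-kN}\mathcal F(\theta)$. Its character for the degree in the oscillators is $\mathrm{ch}_N(x)$, and by (3.1) it has a central character.

**Lemma 4.2.** *If $d>0$, then $\det G^{(j)}(h)\ne0$ for all $h\ne0$.*

*Proof:* Take $V=\mathcal F'(hz^{-d})$. On it $T_n$ is $h\Lambda_{n-d}$ plus an operator which lowers the degree further.

A vector killed by all $\Lambda_n$ with $n>0$ is fixed by $\exp(-\sum_{n>0}\alpha_nz^{-n}/n)$. So it is killed by all $\alpha_n$ with $n>0$, and is a multiple of the vacuum. It follows that $V^{(j)}$ consists exactly of the vectors of degree $\le j$.

The $\Lambda_{-n}$ generate $V$ from the vacuum. So $V^{(j)}/V^{(j-1)}$ is spanned by words of excess $-j$ applied to the vacuum, and by (3.2) the words of $\mathcal I_j^-$ suffice. Their number equals the dimension. Thus the first map in the preceding proof is bijective. The second is injective, so $G^{(j)}(h)$ is invertible. $\square$

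Now let $d=0$. The Verma module $M(u)$ is free over $\mathcal Z$. Put $M'(u)=M(u)/\sum_{k>0}\Psi_{-k}M(u)$. It has character $\mathrm{ch}_N(x)$, and $G^{(j)}(h(u))$ is its Gram matrix at level $j$. The next lemma recovers [3, Theorem 4.11].

**Lemma 4.3.** *If neither $u^2$ nor $u^{-2}$ has the form $t^mq^{-s}$ with $m\ge1$, then $\det G^{(j)}(h(u))\ne0$ for all $j$. If $u$ is as in (3.4), with $m\geq1$, the orders of vanishing of the $\det G^{(j)}$ at $h(u)$ have the generating series*
$$D_s(x)=\frac{x^{ms}-x^{mN}}{1-x^{mN}}\,\mathrm{ch}_N(x).$$

*Proof:* Let $\mathcal Y=\mathbb C[\alpha_{-N},\alpha_{-2N},\dots]$. By (3.1), $\imath_u$ is semilinear over the graded homomorphism $\mu_u:\mathcal Z\to\mathcal Y$ with
$$\mu_u(\Psi_{-k})=\tfrac1k(u^N-u^{-N}Q^{-k})\,\alpha_{-kN}+(\text{products of lower oscillators}).$$
So it induces a map $\imath'_u:M'(u)\to\mathcal F'(u)$. The pairing of Theorem 2.5(i) descends to a perfect pairing of $\mathcal F'(1/u)$ with $\mathcal F'(u)$. Hence $\det G^{(j)}$ is a nonzero constant times $\det\imath_u'\det\imath'_{1/u}$ at level $j$.

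If $u^2$ is not of the stated form, then $\imath_u$ is bijective by Theorem 2.5(ii), and hence so is $\imath'_u$. This proves the first claim. It also shows that in the second case only $\imath'_u$ contributes.

Filter $M(u)$ and $\mathcal F(u)$ by the degree in $\mathcal Z$ and $\mathcal Y$. The associated graded map of $\imath_u$ is $\mu_u\otimes\imath'_u$. Write $\mathrm{ord}$ for the generating series of the orders of vanishing of the determinants, as functions of $u$. Then
$$\mathrm{ord}\,\imath_u=\mathrm{ord}\,\imath'_u\cdot\mathrm{ch}\,\mathcal Z+\mathrm{ord}\,\mu_u\cdot\mathrm{ch}_N.$$
Theorem 2.5(ii) and the triangular form of $\mu_u$ give
$$\mathrm{ord}\,\imath_u=\frac{x^{ms}}{1-x^{mN}}\,\mathrm{ch}\,\mathcal Z\cdot\mathrm{ch}_N,\qquad\mathrm{ord}\,\mu_u=\frac{x^{mN}}{1-x^{mN}}\,\mathrm{ch}\,\mathcal Z.$$
So $\mathrm{ord}\,\imath'_u=D_s$. Finally $h(u)$ is a local coordinate, since $u^2\neq1$. $\square$

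Proposition 4.1 therefore applies to every $\chi$ which is not resonant of order $m\ge1$. This proves Theorem 3.5 for such $\chi$. If $\chi$ is not resonant, $\Pi_d-\chi_d$ has simple roots, and Theorem 3.4(i) follows.

For $m=0$ we must compare $A_\chi$ with $\mathbf U_\kappa/(F^N-1)$. The latter algebra is generated by $F$ and $K$, which generate an $N\times N$ matrix algebra, and by the central element
$$\Omega=\varrho^{-1}K+\varrho K^{-1}+\varrho^{-1}(1-q^{-1})FE.$$
Up to a nonzero factor,
$$F^NE^N=\prod_{i=0}^{N-1}(\Omega-q^i\varrho^{-1}K-q^{-i}\varrho K^{-1})=\Pi_0(\Omega)-\chi_0.$$
By dimension, the algebra is $\mathrm{Mat}_N(A_\chi)$. This proves Theorem 3.4(ii) for $m=0$.

### 4.2. Verma modules at resonance

For the rest of this section fix $m\ge1$ and $a$ with $a^2=t^{mN}$. The letters $u,u'$ denote $N$-th roots of $a$. In this subsection $s=s(u)<N$ and $\bar s=N-s$.

We will deform $q$ to $q_\epsilon=qe^\epsilon$, keeping $t$ fixed and working over $\mathbb C[[\epsilon]]$. Put $u_\epsilon=ue^{-s\epsilon/2}$, so that $u_\epsilon^2=t^mq_\epsilon^{-s}$. By Theorem 2.5(iii), $M(u_\epsilon)$ has a singular vector $S_{u,\epsilon}$ at level $ms$, with eigenvalue $h(\bar ue^{s\epsilon/2})$. We scale it so that its value $S_u$ at $\epsilon=0$ is defined and nonzero. This gives a homomorphism
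$$\sigma_{\bar u}:M(\bar u)\to M(u),\qquad|\bar u\rangle\mapsto S_u.$$

**Lemma 4.4.** *The image of $S_u$ in $M'(u)$ is nonzero. It generates the radical of $M'(u)$, which is isomorphic to $L(\bar u)$. The character of $L(u)$ is (3.5).*

*Proof:* The module $M(u)$ is filtered by shifted copies of $M'(u)$. By Lemma 4.3, $M'(u)$ has no singular vector at a positive level below $ms$. Since $h(\bar u)\ne h(u)$, the vector $S_u$ must survive in the top copy.

The corank of a matrix is at most the order of vanishing of its determinant. So the radical has character at most $D_s$, coefficientwise. Likewise $\mathrm{ch}\,L(\bar u)\ge\mathrm{ch}_N-D_{\bar s}$. The radical has $L(\bar u)$, shifted by $ms$, as a subquotient, and
$$x^{ms}(\mathrm{ch}_N-D_{\bar s})=D_s.$$
So all these inequalities are equalities. Finally $\mathrm{ch}_N-D_s$ is (3.5). $\square$

*Proof of Corollary 3.6:* The characters are given by Lemmas 4.3 and 4.4. The singular vectors of $M'(u)$ are spanned by $|u\rangle$ and, in the first case, $S_u$. Given a singular vector of $M(u)$, its leading term for the filtration by the degree in $\mathcal Z$ is singular. We can subtract an element of the stated space with the same leading term, and repeat. $\square$

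The next lemma is the link with the difference equation.

**Lemma 4.5.** *The endomorphism $\sigma_{\bar u}\sigma_u$ of $M(u)$ is multiplication by a nonzero constant times $\varphi(\Psi)$.*

*Proof:* By Corollary 3.6 it is multiplication by some $\tilde\varphi\in\mathcal Z$ of level $mN$.

*Step 1: $\tilde\varphi$ is a constant multiple of $\varphi$.* The module $\mathcal F'(u)$ is dual to $\mathcal F'(1/u)\cong M'(u)$, so its only singular vectors are multiples of the vacuum. Hence $\mathcal F(u)$ has no singular vector with eigenvalue $h(\bar u)$, and $\imath_u(S_u)=0$. As $\tilde\varphi|u\rangle$ lies in the submodule generated by $S_u$, we get $\mu_u(\tilde\varphi)=0$.

Suppose $\varphi(\chi)=0$. Then (3.3) has a solution $y$, and $aY(w)=y(Qw)/y(w)$ defines values of the $\alpha_{-kN}$ at which (3.1) equals $\chi$. So $\tilde\varphi$ vanishes wherever $\varphi$ does. The polynomial $\varphi$ is irreducible and has the same level as $\tilde\varphi$, which proves the claim.

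*Step 2: derivatives of the norm.* Use the basis of Lemma 2.4 to regard $G$ as a matrix depending on $\epsilon$ and on the highest weight $h$. By Lemma 4.3, $\det G^{(ms)}$ has a simple zero at $h(u)$. Its kernel there is spanned by the image of $S_u$. Therefore
$$\partial_hG(S_u,S_u)\ne0\quad\text{at }(\epsilon,h)=(0,h(u)),\tag{4.1}$$
and the same holds for $\bar u$.

Now regard $S_{\bar u}$ as a constant vector. Its norm $G(S_{\bar u},S_{\bar u})$ has derivative zero at $\epsilon=0$ along the curve $h=h(\bar ue^{-\bar s\epsilon/2})$, because $S_{\bar u}$ extends to a null vector along that curve. The curve $h=h(\bar ue^{s\epsilon/2})$ has a different tangent, since $s+\bar s=N\neq0$. By (4.1) for $\bar u$, the norm vanishes to order exactly one along this second curve.

*Step 3: $\tilde\varphi\ne0$.* Let $\mathcal R$ be the radical of $G$ on $M(u_\epsilon)$. Differentiating the contravariance of $G$ shows that $\partial_hG$ restricts to a contravariant form on $\mathcal R$, with values in $\mathbb C[[\epsilon]]$. The vector $S_{u,\epsilon}$ defines a homomorphism $\sigma:M(\bar ue^{s\epsilon/2})\to\mathcal R$, and contravariance gives
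$$\partial_hG(\sigma S_{\bar u},\sigma S_{\bar u})=\partial_hG(S_{u,\epsilon},S_{u,\epsilon})\cdot G(S_{\bar u},S_{\bar u}).$$
By Step 2 the right side has order exactly one in $\epsilon$. If $\tilde\varphi=0$, then $\sigma S_{\bar u}=\epsilon v'$ with $v'\in\mathcal R$, and the left side has order at least two. This is a contradiction. $\square$

We rescale $S_u$ so that $\sigma_{\bar u}\sigma_u=\varphi(\Psi)$.

### 4.3. Projective modules

Let $\mathcal N$ be the category of modules on which $\Psi_n=0$ for $n>0$ and $\Psi_0=a+a^{-1}$. The algebra $\mathcal Z$ may act arbitrarily. On the singular vectors of such a module $T_0$ is diagonalizable, with eigenvalues among the $h(u)$.

Let $\mathcal G$ be the category of graded modules in $\mathcal N$ which are bounded below, with degree preserving maps. Let $\mathcal G_j$ consist of those which vanish in degrees below $-j$. We write $V\langle i\rangle$ for $V$ with all degrees raised by $i$. The simple objects of $\mathcal G$ are the $L(u)\langle i\rangle$.

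**Proposition 4.6.** *The module $L(u)$ has a cyclic projective cover $P(u)$ in $\mathcal G$, and $P(u)$ is projective in $\mathcal N$. If $s=N$, then $P(u)=M(u)$. Otherwise there is an exact sequence*
$$0\to M(\bar u)\langle-m\bar s\rangle\to P(u)\xrightarrow{\ \pi_u\ }M(u)\to0.\tag{4.2}$$

*Proof: Step 1: Verma filtrations.* Let $X$ be the quotient of $U_j$ by the relations $\Psi_1=\dots=\Psi_j=0$ and $\Psi_0=a+a^{-1}$. Let $r_i$ be the number of restricted words with letters in $\{1,\dots,j\}$ and sum $i$. By Proposition 3.2,
$$\mathrm{ch}\,X=\sum_iNr_i\,x^{-i}\,\mathrm{ch}\,M(u).$$
Let $X^i$ be the submodule generated by the components of degree $\le-i$. Modulo $X^{i+1}$, the component of degree $-i$ consists of singular vectors. It is spanned by the $Nr_i$ vectors $T_0^kT_Iv$, where $k<N$ and $I$ is one of these words. So $X^i/X^{i+1}$ is a quotient of a direct sum of at most $Nr_i$ modules $M(u')\langle-i\rangle$. Comparing characters, it is equal to such a sum.

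The module $X/X^{j+1}$ represents the functor $V\mapsto V_0$ on $\mathcal G_j$, so it is projective there. Its endomorphism algebra is finite dimensional. Hence it has a direct summand $P$ which is the projective cover of $L(u)$ in $\mathcal G_j$. The filtration by the $X^i$ is compatible with direct sums, so $P$ also has a finite filtration by shifted Verma modules.

*Step 2: reciprocity.* Let $\nabla(u)=M'(u)^*$. Its singular vectors lie in degree zero. So $\mathrm{Hom}_{\mathcal G}(M(u)\langle i\rangle,\nabla(u')\langle i'\rangle)$ is one dimensional if $(u,i)=(u',i')$, and zero otherwise.

Every extension
$$0\to\nabla(u')\langle i'\rangle\to W\to M(u)\langle i\rangle\to0$$
in $\mathcal G$ splits. If $i\le i'$, lift $|u\rangle$ to an eigenvector of $T_0$, which is singular for reasons of degree. If $i>i'$, note that $\Psi_{-n}=0$ on $W^*$ for $n>0$. The lowest component of $W^*$ therefore generates a quotient of $M'(u')\langle i'\rangle$, which splits the dual sequence.

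Consequently, for $i\ge-j$, the multiplicity of $M(u')\langle i\rangle$ in $P$ is
$$\dim\mathrm{Hom}_{\mathcal G}(P,\nabla(u')\langle i\rangle)=[M'(u')\langle i\rangle:L(u)].$$
For $j\ge mN$, Lemmas 4.3 and 4.4 now give the stated form of $P$. Its character is independent of $j$, and the cover for $j+1$ maps onto the cover for $j$. So $P=P(u)$ is independent of $j$, and all its shifts are projective in $\mathcal G$.

*Step 3: ungraded modules.* Let $V\to V''$ be a surjection in $\mathcal N$, and let $g:P(u)\to V''$ be a homomorphism. Give $V$ the filtration of Lemma 3.3 and $V''$ its image. Both are exhaustive, and $\bigoplus_jV^{(j)}\to\bigoplus_jV''^{(j)}$ is a surjection in $\mathcal G$.

If $g$ sends the generator of $P(u)$ into $V''^{(j)}$, it defines a graded map from $P(u)\langle j\rangle$ to the second direct sum. Lift this map, and compose with the summation map $\bigoplus_jV^{(j)}\to V$. The result lifts $g$. $\square$

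By Lemma 3.3, every nonzero object of $\mathcal N$ receives a nonzero map from some $M(u)$. Hence $P=\bigoplus_uP(u)$ is a finitely generated projective generator. By Morita's theorem, $\mathrm{Hom}(P,-)$ is a $\mathcal Z$-linear equivalence from $\mathcal N$ to the category of right modules over $B=\mathrm{End}(P)$.

**Proposition 4.7.** *The algebra $B$ is a product of one copy of $\mathcal Z$ for each $u$ with $s(u)=N$, and one further algebra for each pair $\{u,\bar u\}$ with $s(u)<N$. The latter is generated over $\mathcal Z$ by orthogonal idempotents $e_u,e_{\bar u}$ with sum $1$ and by two elements $\xi,\eta$. The defining relations are*
$$\xi e_u=e_{\bar u}\xi,\qquad\eta e_u=e_{\bar u}\eta,\qquad\xi^2=\varphi(\Psi),\qquad\eta^2=0,\qquad\xi\eta=\eta\xi.\tag{4.3}$$

*Proof:* Apply the exact functor $\mathrm{Hom}(P(u),-)$ to the filtration of $M(u')$ by the degree in $\mathcal Z$. It shows that $\mathrm{Hom}(P(u),M(u'))$ is free over $\mathcal Z$, on lifts of a basis of $\mathrm{Hom}(P(u),M'(u'))$. By Lemmas 4.3 and 4.4, a basis is $\pi_u$ if $u'=u$, and $\sigma_u\pi_u$ if $u'=\bar u\ne u$. In all other cases the space is zero. This gives the product decomposition and the factors with $s=N$.

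Let $s<N$. Define $\eta_u:P(u)\to P(\bar u)$ as $\pi_u$ followed by the inclusion in (4.2) for $\bar u$. Let $\xi_u:P(u)\to P(\bar u)$ be a homogeneous lift of $\sigma_u\pi_u$. Put $\xi=\xi_u+\xi_{\bar u}$ and $\eta=\eta_u+\eta_{\bar u}$. By (4.2), the eight products of $1,\xi,\eta,\eta\xi$ with $e_u,e_{\bar u}$ form a $\mathcal Z$-basis of the factor, and $\eta^2=0$.

Both $\xi\eta$ and $\eta\xi$ have degree zero, and $\xi\eta$ is not injective on either summand. Together with Lemma 4.5 this gives
$$\xi\eta=\lambda\,\eta\xi,\qquad\xi^2=\varphi+\psi\,\eta\xi.$$
Here $\lambda$ is a combination of $e_u,e_{\bar u}$ over $\mathbb C$, and $\psi$ is one over $\mathcal Z$. A priori $\varphi$ stands for $\sigma_{\bar u}\sigma_u$ on one summand and $\sigma_u\sigma_{\bar u}$ on the other. These agree, because $\sigma_u\sigma_{\bar u}\sigma_u$ can be bracketed in two ways and $\mathcal ZS_{\bar u}$ is free.

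Let a bar exchange the two idempotents. From $\xi(\xi\eta)=\xi^2\eta$ and $\xi\,\xi^2=\xi^2\xi$ we obtain
$$\bar\lambda\lambda\,\varphi\,\eta=\varphi\,\eta,\qquad\bar\psi\lambda\,\varphi\,\eta=\psi\,\varphi\,\eta.$$
Since $\varphi\ne0$, it follows that $\lambda\bar\lambda=1$ and $\bar\psi\lambda=\psi$. Rescaling $\eta_u$, we can make $\lambda=1$, and then $\psi\in\mathcal Z$. Replacing $\xi$ by $\xi-\frac12\psi\eta$ gives (4.3). These relations reduce any expression to the eight basis elements, so they are defining. $\square$

### 4.4. Comparison with the quantum group

*Proof of Theorem 3.4(ii) for $m\ge1$:* Grade $\mathbf U_\kappa$ by $\deg F=m$ and $\deg E=-m$. Its Verma modules $\mathbb C[F]v$ have highest weights $Kv=kv$ with $k^N=\kappa$. So $k=\varrho/u$ for a unique $u$, and $k^2=q^{s(u)-1}$. We have
$$EF^jv=\frac{1-q^{-j}}{1-q^{-1}}\,(k-k^{-1}q^{j-1})\,F^{j-1}v.$$
Hence the quotient by $F^N$ is irreducible if $s=N$. If $s<N$ it has length two, and its radical is generated by the singular vector $F^sv$ of weight $kq^{-s}=\varrho/\bar u$. The composite of the two resulting homomorphisms of Verma modules is $F^N$.

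These are the statements of Lemmas 4.4 and 4.5, with $\mathbb C[F^N]$ in place of $\mathcal Z$ and $F^N$ in place of $\varphi$. The regular module of $\mathbf U_\kappa$ is projective and has a Verma filtration, by the PBW theorem. The anti-involution exchanging $E$ and $F$ provides duals. So Step 2 of Proposition 4.6 and the proof of Proposition 4.7 apply unchanged.

Thus $\mathbf U_\kappa$ is Morita equivalent, linearly over $\mathbb C[F^N]$, to the algebra of Proposition 4.7 with these replacements. Extend scalars along $F^N\mapsto\varphi(\Psi)$. We obtain a $\mathcal Z$-linear equivalence
$$\mathcal N\ \simeq\ \big(\mathbf U_\kappa\otimes_{\mathbb C[F^N]}\mathcal Z\big)\text{-Mod}.\tag{4.4}$$
Now restrict to the objects on which $\Psi_{-n}=\chi_{-n}$ for all $n>0$. $\square$

*Proof of Theorem 3.5 for $m\ge1$:* By Lemma 3.3, an irreducible module contains a singular eigenvector of $T_0$. So it is a quotient of some $V_\chi(h(u))$.

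If $s=N$, the module $V_\chi(h(u))$ corresponds to a one dimensional $B$-module. If $s<N$, it corresponds to the two dimensional module with basis $\pi_u$ and $\sigma_{\bar u}\pi_{\bar u}$. On it $\eta$ acts by zero, while $\xi$ sends the first vector to the second and the second to $\varphi(\chi)$ times the first.

For $\varphi(\chi)\ne0$ this module is simple and isomorphic to the one for $\bar u$. For $\varphi(\chi)=0$ it is uniserial, and its simple quotient is supported at $e_u$. This proves (i), (iii) and the first part of (ii).

In the last case the irreducible quotient is obtained by setting $S_u=0$. Its associated graded module is therefore a nonzero quotient of $M'(u)/\langle S_u\rangle=L(u)$. So it equals $L(u)$, and has character (3.5). $\square$

**Remark.** Each $V_\chi(h)$ is a free field module $\mathcal F'(\theta)$. Solve $\chi=\Theta(w)+\Theta(w/Q)^{-1}$ recursively. If $d>0$, take the solution with a pole. If $d=0$, choose $\Theta(0)$ so that $\Theta(0)^2$ is not a positive power of $t^N$. Then choose $\theta$ with leading coefficient matching $h$. The proofs of Lemmas 4.2 and 4.3 show that $V_\chi(h)\to\mathcal F'(\theta)$ is bijective on the associated graded spaces.

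## 5. Discussion

The Gentile statistics found in [3] for generic highest weights governs all irreducible representations. Each of them has a basis in which every mode is occupied at most $N-1$ times, apart from the degenerate modules of Theorem 3.5(ii). The character (3.5) of those is obtained by lowering the bound to $s-1$ for the single resonant mode $m$.

The equivalence (4.4) accounts for this. Since $\varphi$ can replace $\Psi_{-m}$ as a generator of $\mathcal Z$, the right hand side is the module category of $\mathbf U_\kappa\otimes\mathbb C[\Psi_{-n}:n\ne m]$. Up to Morita equivalence, the resonant mode contributes the quantum group and every other mode contributes only a central variable. Questions about extensions and indecomposable modules in $\mathcal C_\chi$ thus become questions about quantum $\mathfrak{sl}_2$, for which see [4,5].

Two cases are not covered. The symmetry $q\leftrightarrow t^{-1}$ transfers our results to $t$ a root of unity and $q$ not one. If both are roots of unity, however, Theorem 2.2 still holds but the classification does not apply, because infinitely many modes resonate at once. We have also not treated the deformed $\mathcal W$-algebras of higher rank. Theorem 3.4 suggests that their categories are governed by reduced quantum groups attached to the formal monodromy of a higher order difference equation. We leave this as a conjecture.

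## References

[1] T. Arakawa and P. Fiebig, *On the restricted Verma modules at the critical level*, Trans. Amer. Math. Soc. **364** (2012) 4683–4712.

[2] I.N. Bernstein, I.M. Gelfand and S.I. Gelfand, *A certain category of $\mathfrak g$-modules*, Funct. Anal. Appl. **10** (1976) 87–92.

[3] P. Bouwknegt and K. Pilch, *The deformed Virasoro algebra at roots of unity*, Comm. Math. Phys. **196** (1998) 249–288, q-alg/9710026.

[4] V. Chari and A. Premet, *Indecomposable restricted representations of quantum $sl_2$*, Publ. RIMS **30** (1994) 335–352.

[5] C. De Concini and V.G. Kac, *Representations of quantum groups at roots of 1*, Progr. Math. **92** (1990) 471–506.

[6] C. De Concini, V.G. Kac and C. Procesi, *Quantum coadjoint action*, J. Amer. Math. Soc. **5** (1992) 151–189.

[7] B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, *A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials*, J. Math. Phys. **50** (2009) 095215.

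[8] E. Frenkel and D. Gaitsgory, *Local geometric Langlands correspondence and affine Kac-Moody algebras*, Progr. Math. **253** (2006) 69–260.

[9] E. Frenkel and N. Reshetikhin, *Quantum affine algebras and deformations of the Virasoro and $\mathcal W$-algebras*, Comm. Math. Phys. **178** (1996) 237–264.

[10] E. Frenkel and N. Reshetikhin, *Towards deformed chiral algebras*, q-alg/9706023.

[11] G. Gentile, *Osservazioni sopra le statistiche intermedie*, Nuovo Cimento **17** (1940) 493–497.

[12] Y. Hara, M. Jimbo, H. Konno, S. Odake and J. Shiraishi, *On Lepowsky-Wilson's $\mathcal Z$-algebra*, Contemp. Math. **297** (2002) 143–149.

[13] H. Itoyama, T. Oota and R. Yoshioka, *2d-4d connection between $q$-Virasoro/W block at root of unity limit and instanton partition function on ALE space*, Nucl. Phys. **B877** (2013) 506–537.

[14] J.C. Jantzen, *Moduln mit einem höchsten Gewicht*, Lect. Notes in Math. **750** (Springer, 1979).

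[15] M. Jimbo and J. Shiraishi, *A coset-type construction for the deformed Virasoro algebra*, q-alg/9709037.

[16] S. Lukyanov and Y. Pugai, *Multi-point local height probabilities in the integrable RSOS model*, Nucl. Phys. **B473** (1996) 631–658.

[17] V. Mazorchuk and K. Zhao, *Simple Virasoro modules which are locally finite over a positive part*, Selecta Math. **20** (2014) 839–854.

[18] A. Neguț, *The $q$-AGT-W relations via shuffle algebras*, arXiv:1608.08613.

[19] A. Sevostyanov, *Q-W-algebras, Zhelobenko operators and a proof of De Concini-Kac-Procesi conjecture*, arXiv:2102.03208.

[20] J. Shiraishi, H. Kubo, H. Awata and S. Odake, *A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions*, Lett. Math. Phys. **38** (1996) 33–51.
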